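# Beyond the Simon gaps: classification of pinched minimal surfaces in spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon's conjecture, recently proved by Ding, Ge and Li, says that a closed minimal surface in a unit sphere whose Gauss curvature lies between two consecutive values $2/(s(s+1))$ is one of Calabi's round spheres. For every $s$ we classify the minimal surfaces in a strictly larger curvature interval. The number of Simon gaps covered by this interval tends to infinity with $s$, and the only surfaces that occur are twistor deformations of Calabi's spheres. We obtain the same classification under the one-sided condition $S\le 9/5$. We also prove sharp area bounds under one-sided curvature bounds. In particular, a minimal sphere with $2/(n+1)^2\le K\le 2/n^2$ has area exactly $2\pi n(n+1)$.

## 1. Introduction

Let $x:M\to\mathbb S^N$ be a minimal immersion of a closed connected surface into the unit sphere. Let $K$ be its Gauss curvature and $S=2-2K$ the squared norm of its second fundamental form. If $K>0$, then $M$ is covered by $S^2$, and we always replace $x$ by its lift to $S^2$. Put
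$$K_t=\frac{2}{t(t+1)}\quad(t>0),\qquad a=\frac{\operatorname{Area}(x)}{2\pi}.$$
By Gauss–Bonnet, the mean value of $K$ is $\overline K=2/a$.

Calabi [Ca] proved that a minimal sphere is linearly full in a great sphere $\mathbb S^{2m}$, that $a$ is an integer, and that
$$a\ge m(m+1).\tag{1.1}$$
He also proved that if $K$ is constant, then $K=K_m$ and $x$ is congruent to the immersion $\Psi_m$ given by the spherical harmonics of degree $m$.

We say that $x$ is **of Calabi type** if equality holds in (1.1), so that $\overline K=K_m$. By Barbosa [Ba], these surfaces are exactly the *twistor deformations* of $\Psi_m$, obtained by letting $O(2m+1,\mathbb C)$ act on its twistor lift. For $m\ge2$ they include non-round surfaces arbitrarily close to $\Psi_m$.

### Previous results

Simon conjectured in 1980 that $K_{s+1}\le K\le K_s$, for an integer $s\geq 1$, forces $K$ to be constant.

- The cases $s=1,2$ are classical [BKSS, KoS].
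- The case $s=3$ is the interval $5/3\le S\le 9/5$. Ding, Ge and Li [DGL1] proved rigidity on the subintervals $[5/3,\,1.7075]$ and $[1.7853,\,9/5]$, and an oscillation bound in between.
- In September 2026 the same authors proved the conjecture for all $s$ [DGL2], using the eigenvalue comparison method of Lin, Wang and Xu [LWX].

To my knowledge, [DGL2] is the best previous result. It does not apply once the range of $K$ crosses a value $K_s$.

### New results

**Theorem A.** *There are numbers $\Lambda_s\in(0,s)$, $s=1,2,\dots$, independent of $N$ and with $\Lambda_s\to\infty$, such that every closed minimal surface in $\mathbb S^N$ satisfying*
$$K_{s+1+\Lambda_s}\le K\le K_{s-\Lambda_s}$$
*is of Calabi type. In particular, for any fixed $k$ and all large $s$, this holds on the union $K_{s+k}\le K\le K_s$ of $k$ consecutive Simon gaps.*

Thus every Simon interval can be enlarged at both ends. Theorem A contains Simon's conjecture, because a function with values in $[K_{s+1},K_s]$ and mean value $K_m$ is constant. The twistor deformations show that on the larger intervals the conclusion cannot be strengthened to constant curvature.

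The next two theorems have explicit constants.

**Theorem B.** *Let $x:S^2\to\mathbb S^{2m}$ be a linearly full minimal immersion, and let $n\ge1$ be an integer.*

1. *If $K\ge 2/(n+1)^2$, then $a\le n(n+1)$.*
2. *If $0\le K\le 2/n^2$, then $a\ge n(n+1)$.*
3. *If $K\ge K_n$ and $K\not\equiv K_n$, then $a\le n^2-m-1$.*
4. *If $K\le K_n$ and $K\not\equiv K_n$, then $a\ge (n+1)^2+m$.*

*In particular, $2/(n+1)^2\le K\le 2/n^2$ implies $\operatorname{Area}(x)=2\pi n(n+1)$.*

Equality holds for $\Psi_n$ in (1) and (2), for $\Psi_{n-1}$ in (3), and for $\Psi_{n+1}$ in (4). Part (3) with $n=s+1$ and part (4) with $n=s$ have incompatible conclusions. This gives a short new proof of Simon's conjecture.

**Theorem C.** *Every closed minimal surface in $\mathbb S^N$ with $S\le 9/5$ is of Calabi type. Hence either $S\equiv9/5$, or the mean value of $S$ is $0$, $4/3$ or $5/3$.*

This removes the lower bound $S\ge 5/3$ from the third gap problem of [DGL1].

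The numbers $\Lambda_s$ come from compactness arguments and are not explicit. I do not know whether $K>0$ alone implies Calabi type. Proposition 3.1 shows that it does in $\mathbb S^4$.

**Sources of the methods.** Section 2 attaches a ladder of powers of the tangent bundle, as used in [LWX], to Calabi's twistor bundle. Counting eigenvalues by holomorphic methods is familiar from the index theory of minimal spheres; compare [Ka, BM]. Section 4 uses averaging over great circles, an idea from [Gu, We]. No result of [DGL1, DGL2, LWX] is used.

## 2. Proof of Theorem B

### Bundles on the sphere

Give $S^2$ the induced metric. Let $e_1,e_2$ be a local oriented orthonormal frame, let $e=(e_1-ie_2)/\sqrt2$, and let $\zeta$ be the $(1,0)$-form with $\zeta(e)=1$.

For a Hermitian bundle $E$ with unitary connection $\nabla=\nabla'+\nabla''$ and curvature form $F$, put $\Theta=iF(e_1,e_2)$. Then $\nabla''$ is a holomorphic structure, and
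$$2\pi\deg E=\int\operatorname{tr}\Theta,\qquad \|\nabla'\sigma\|^2-\|\nabla''\sigma\|^2=\int\langle\Theta\sigma,\sigma\rangle .\tag{2.1}$$
Let $T=T^{1,0}S^2$. For $j\in\frac12\mathbb Z$, the line bundle $T^j$ has degree $2j$ and $\Theta=jK$.

**Lemma 2.1.** *Suppose $E$ has no nonzero parallel section. If $\Theta\le0$, then $\deg E\le-\operatorname{rk}E$. If $\Theta\ge0$, then $\deg E\ge\operatorname{rk}E$.*

*Proof.* If $\Theta\le0$, holomorphic sections are parallel by (2.1). Riemann–Roch then gives $0=h^0(E)\ge\deg E+\operatorname{rk}E$. If $\Theta\ge0$, apply this to $E^*$. ∎

Suppose $E=\bigoplus E_j$ has a direct sum connection $\nabla^0$. Let $\beta=b\,\zeta$ be an $\operatorname{End}E$-valued $(1,0)$-form with $bE_j\subset E_{j+1}$. The curvature form of $\nabla^0+\beta-\beta^*$ is
$$F^0+d^{\nabla^0}(\beta-\beta^*)-\beta\wedge\beta^*-\beta^*\wedge\beta .$$
It is block diagonal exactly when $d^{\nabla^0}\beta=0$, and in that case
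$$\Theta=\Theta^0+b^*b-bb^*.\tag{2.2}$$

### The twistor bundle

We use the following facts from [Ca]; see also [Ba]. A dot denotes the complex bilinear product. In a conformal coordinate $z$,
$$\partial_z^jx\cdot\partial_z^kx=0\qquad(j+k\ge1).\tag{2.3}$$
Away from finitely many points, the vectors $\partial_{\bar z}^jx$, $j\ge1$, span a bundle $Z$ of rank $m$, which extends smoothly to $S^2$. The trivial bundle splits orthogonally, with
$$\mathbb C^{2m+1}=Z\oplus\mathbb Cx\oplus\overline Z,\qquad \partial_{\bar z}Z\subset Z,\qquad \partial_zZ\subset Z\oplus\mathbb Cx.$$

The flat connection therefore has the form $\nabla^0+\beta-\beta^*$ for this splitting. Here $bx=dx(e)$ and $b^*x=-dx(\bar e)$ are unit vectors. Flatness gives $d^{\nabla^0}\beta=0$. By (2.2), $\operatorname{tr}\Theta^0$ equals $-1$ on $Z$ and $1$ on $\overline Z$. In particular $\deg Z=-a$.

### Attaching a ladder

Identify $T^0$ with $\mathbb Cx$ and put
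$$W=Z\oplus T^0\oplus T^1\oplus\dots\oplus T^n,\qquad \deg W=n(n+1)-a,\qquad \operatorname{rk}W=m+n+1 .$$
Choose constants $q_0,\dots,q_{n-1}>0$, and set $q_{-1}=1$ and $q_n=0$. Keep the block $Z\to T^0$ of $\beta$ from the flat bundle. For $f\in T^j$ define $bf=\sqrt{q_j}\,e\otimes f$.

Since $\zeta\otimes e=\operatorname{Id}_T$ is parallel, we still have $d^{\nabla^0}\beta=0$. By (2.2), the connection $\nabla^0+\beta-\beta^*$ on $W$ has
$$\Theta=0\ \text{ on }Z,\qquad \Theta=jK+q_j-q_{j-1}\ \text{ on }T^j .$$
Note that every parallel section lies in $\ker\Theta$.

**Parts (3) and (4).** Take $q_j=1-\frac{j(j+1)}{n(n+1)}$. Then $\Theta=j(K-K_n)$ on $T^j$, so $\Theta$ is semidefinite.

Let $(\tau,f_0,\dots,f_n)$ be parallel. On an open disc where $K\ne K_n$ we have $f_1=\dots=f_n=0$. The equation $(\nabla^0)'f_1+\beta f_0=0$ then gives $f_0=0$. So on this disc $\tau$ is a constant vector of $\mathbb C^{2m+1}$ orthogonal to $x$. Since $x$ is analytic and linearly full, $\tau=0$.

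Lemma 2.1 now gives $n(n+1)-a\ge m+n+1$ in case (3), and $n(n+1)-a\le-(m+n+1)$ in case (4). These are the stated inequalities.

**Parts (1) and (2).** For (1), take $q_j=1-(j+1)^2/(n+1)^2$ and $E=W\otimes T^{1/2}$. Its curvature is
$$\tfrac12K\ \text{ on the }Z\text{ block},\qquad \big(j+\tfrac12\big)\Big(K-\tfrac{2}{(n+1)^2}\Big)\ \text{ on the }T^j\text{ block},$$
so $\Theta\ge0$.

For (2), take $q_j=1-j^2/n^2$ for $j\ge0$, and $E=W\otimes T^{-1/2}$. Its curvature is
$$-\tfrac12K\ \text{ on the }Z\text{ and }T^0\text{ blocks},\qquad \big(j-\tfrac12\big)\Big(K-\tfrac2{n^2}\Big)\ \text{ on the }T^j\text{ block},\ j\ge1,$$
so $\Theta\le0$.

In both cases a parallel section has $\tau=0$ on the nonempty open set where $K>0$. The map $b^*$ is injective on each $T^j$, so the $(0,1)$-part of the equation gives successively $f_0=0,\dots,f_n=0$ there. Thus Lemma 2.1 applies. Since $\deg E=\deg W\pm\operatorname{rk}W$, it gives $\deg W\ge0$ in case (1) and $\deg W\le0$ in case (2). ∎

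We need one more consequence of the splitting.

**Lemma 2.2.** *There is a space of smooth complex functions of dimension at least $a+m+1$ on which $\int|\nabla f|^2\le2\int|f|^2$.*

*Proof.* Give $\mathbb Cx\oplus\overline Z$ the projected connection. By (2.2), its curvature $\Theta$ is the orthogonal projection onto $\mathbb Cx$. It has degree $a$ and rank $m+1$, so it has at least $a+m+1$ independent holomorphic sections $\sigma=fx+\tau$.

The $x$-component of $\nabla'\sigma$ is $\partial f$. Hence (2.1) gives
$$\tfrac12\|\nabla f\|^2=\|\partial f\|^2\le\|\nabla'\sigma\|^2=\|f\|^2 .$$
If $f=0$, then $\sigma$ is parallel and lies in $\overline Z$. It is then a constant vector orthogonal to $x$, so it vanishes. Thus $\sigma\mapsto f$ is injective. ∎

## 3. Proof of Theorem C

**Proposition 3.1.** *A linearly full minimal sphere in $\mathbb S^4$ with $K\ge0$ is of Calabi type.*

*Proof.* Put $u=1-K=S/2$. Then $0\le u\le1$ and $u\not\equiv0$. Split $\overline Z=\mathbb Cx_z\oplus L$ orthogonally. The curvatures of the two line bundles add up to $1$, so $L$ has curvature $u$.

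By the Codazzi equation, $(x_{zz})^\perp dz^2$ is a holomorphic section of $T^{-2}\otimes L$. Its squared norm is a constant multiple of $u$. Therefore
$$\Delta\log u=-2(u-2K)=4-6u\qquad\text{where }u>0.$$
If $u$ has no zero, integration gives $\overline K=1/3$, that is, $a=6$.

Suppose instead that $u(p)=0$, and let $r$ be the distance from $p$. Put
$$v=\log u,\qquad \psi(v)=v-\tfrac12\log(2-e^{2v}),\qquad h(r)=\tfrac74\log r+\tfrac12r^2 .$$
Then
$$\psi'=\frac2{2-u^2}\in[1,2],\qquad \psi''=u^2\psi'^2,\qquad h'\ge\sqrt7,\qquad h''+h'/r=2.$$

Since $u=O(r^2)$, the function $\psi(v)-h(r)$ tends to $-\infty$ at every zero of $u$, including $p$. So it attains its maximum at a point where $u>0$. As $K\ge0$, we have $\Delta r\le1/r$. If the maximum lies on the cut locus, we use the usual upper support functions for $r$ (Calabi's trick).

At the maximum, $\psi'|\nabla v|=h'$ and
$$2\ge\Delta\psi(v)=\psi'(4-6u)+u^2h'^2\ge\min\{4-6u+7u^2,\ 8-12u+7u^2\}\ge\tfrac{19}7 .$$
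This is a contradiction. ∎

*Proof of Theorem C.* The hypothesis says $K\ge K_4$. If $K\equiv K_4$, then $x$ is $\Psi_4$. Otherwise (1.1) and Theorem B(3) give
$$m(m+1)\le a\le15-m.$$
Hence $m\le3$, and $m=3$ forces $a=12$. The case $m=2$ is Proposition 3.1. If $m=1$, then $x$ is a great sphere. ∎

## 4. Proof of Theorem A

**Proposition 4.1.** *Fix $\Lambda>0$. Every sequence of minimal spheres satisfying $K_{s+\Lambda}\le K\le K_{s-\Lambda}$, where the integer $s$ tends to infinity along the sequence, has a subsequence of Calabi type.*

*Proof of Theorem A from Proposition 4.1.* The proposition shows that any fixed enlargement of Simon's interval is allowed for all large $s$. It remains to show that some enlargement is allowed for each fixed $s$.

Otherwise there are minimal spheres, not of Calabi type, with $K_{s+1+\varepsilon}\le K\le K_{s-\varepsilon}$ and $\varepsilon\to0$. Their areas are bounded, so we may assume that $a$ and $m$ are constant. Also $S\le2$. By compactness of immersions with bounded area and second fundamental form [Br], and by elliptic regularity, a subsequence converges smoothly after reparametrization.

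The limit is a minimal sphere in $\mathbb S^{2m}$ with $K_{s+1}\le K\le K_s$. By Theorem B it has constant curvature, so it is $\Psi_n$ for some $n\le m$. Then $a=n(n+1)\le m(m+1)\le a$. So the surfaces were of Calabi type, a contradiction. ∎

The rest of the paper proves Proposition 4.1. The plan is to show that
$$m\ge s\qquad\text{and}\qquad a+m+1\le(s+1)^2\tag{4.1}$$
after shifting $s$ by a fixed integer. Together with (1.1), these inequalities force $a=m(m+1)$.

We pass to subsequences freely. All constants are independent of the member of the sequence.

### 4.1. Normalization

We use effective uniformization [KSz]: if a metric on $S^2$ has area $4\pi$ and $|K-1|\le\varepsilon$ with $\varepsilon$ small, then it is isometric to $e^{2\phi}g_0$, where $g_0$ is the unit round metric and $\|\phi\|_\infty\le C\varepsilon$.

In our case $a=s^2+O(s)$ and $K/\overline K=1+O(1/s)$. So we may assume that the induced metric is $\frac a2e^{2\phi}g_0$ with $\phi=O(1/s)$.

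From now on $\Delta$ and $\nabla$ refer to $g_0$, measures have total mass one, and $\|\cdot\|$ is the $L^2$ norm. We have $\Delta\phi=1-(K/\overline K)e^{2\phi}=O(1/s)$, and hence $\|\phi\|_{C^{1,3/4}}=O(1/s)$. The minimal surface equation reads
$$-\Delta x=\rho x,\qquad\rho=|\nabla x|^2=ae^{2\phi}=:s(s+1)+2sw,$$
where
$$\|w\|_{C^{1,3/4}}+\|\Delta w\|_\infty\le C.\tag{4.2}$$
We may assume that $w\to w_\infty$ in $C^1$. Moreover,
$$\|x\|_{C^j}\le C_js^j,\qquad\|w\|_{C^{j+2}}\le C_js^{j+1/2}\qquad(j\ge0).\tag{4.3}$$

The first bound follows from $|\nabla x|\le Cs$ and interior estimates for $-\Delta x=|\nabla x|^2x$ on discs of radius $1/s$. Its constants do not depend on $m$, since the scalar estimates apply to the component of $x$ along each unit vector. It implies $\|w\|_{C^i}\le C_is^{i+1}$. Interpolating this with (4.2), for $i$ large, gives the second bound.

Let $H_\ell$ be the space of spherical harmonics of degree $\ell$, and let $\Pi$ be the projection onto $H_s$. Put
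$$B=\frac{\Delta+s(s+1)}{2s},\qquad P=B+w,\qquad\text{so that }Px=0.$$
On $H_{s+k}$ the operator $B$ equals $-k\big(1+\frac{k+1}{2s}\big)$, which has modulus at least $|k|/2$.

### 4.2. Admissible operators

Let $p=(p_1,p_2,p_3)$ be the position vector on $S^2$. Let $\Omega=p\times\nabla$ be the triple of rotation fields, so that $\Delta=\sum\Omega_j^2$. Identify the unit cotangent bundle with
$$\Sigma=\{(p,\nu):|p|=|\nu|=1,\ p\cdot\nu=0\},\qquad\nu=p\times\xi .$$
The geodesic flow $\varphi_t$ rotates $p$ about $\nu$. Let $X$ be its generator. For a function $u$ on $\Sigma$, let $\mathcal Fu(p)$ be the mean of $u(p,\nu)$ over $\nu\perp p$.

Call an operator $U$ *admissible* if it is a fixed noncommutative polynomial in $p_j$, $\Omega_j/(is)$ and $1/s$. Its *symbol* $u$ is the function on $\Sigma$ obtained by replacing these with $p_j$, $\nu_j$ and $0$. The following facts are checked on the generators.

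- The adjoint, the complex conjugate and the commutators $[\Omega_j,U]$ are admissible.
- $[B,U]$ is admissible, with symbol $iXu$.
- If $U$ has degree $r$, it maps $H_\ell$ into $\bigoplus_{|\ell'-\ell|\le r}H_{\ell'}$ with norm at most $C(1+\ell/s)^r$.

Let $\chi$ be the projection onto $\bigoplus_{|k|\le\sqrt s}H_{s+k}$. We use semiclassical defect measures with parameter $1/s$ [Zw, Chapters 5 and 14], in the following form. Every sequence of unit vectors $f=\chi f$, scalar or vector valued, has a subsequence along which $\langle Uf,f\rangle\to\int_\Sigma u\,d\mu$ for all admissible $U$, where $\mu$ is a probability measure on $\Sigma$.

Consequently, uniformly in $f$,
$$\big(\min_\Sigma|u|-o(1)\big)\|\chi f\|\le\|U\chi f\|\le\big(\max_\Sigma|u|+o(1)\big)\|\chi f\|.\tag{4.4}$$
Taking adjoints also gives $\|\chi U\|_{\rm op}\le\max_\Sigma|u|+o(1)$.

The next lemma uses the isotropy relations (2.3). Write $x^0=\Psi_s$ and $A=iX-w_\infty$.

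**Lemma 4.2.** *Let $U,V$ be admissible, with symbols $u,v$.*

*(a) $Ux\cdot Vx$ is bounded in $C^2$, and $\|Ux\cdot Vx-Ux^0\cdot Vx^0\|_{C^2}=O(s^{-1/2})$.*

*(b) $|Ux|^2\to\mathcal F(|u|^2)$ uniformly.*

*(c) $\|Ux+BVx\|\to\|u+Av\|_{L^2(\Sigma)}$.*

*Proof.* (a) In each chart of a fixed finite conformal atlas, $x_{z\bar z}=-\gamma x$, where $\gamma$ is $\rho$ times a fixed smooth function. For a multi-index $\lambda$ in $z,\bar z$, give $\partial^\lambda\gamma$ the weight $|\lambda|+2$. We claim that $\partial^\mu x\cdot\partial^{\mu'}x$ is a universal polynomial in the $\partial^\lambda\gamma$, homogeneous of weight $|\mu|+|\mu'|$.

By the Leibniz rule it suffices to treat $\mu'=0$. The equation expresses $\partial^\mu x$ as a combination of $x$, $\partial_z^jx$ and $\partial_{\bar z}^jx$, with homogeneous polynomial coefficients of the appropriate weights. The claim then follows from $x\cdot x=1$ and (2.3).

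Thus $s^{-|\mu|-|\mu'|}\partial^\mu x\cdot\partial^{\mu'}x$ is a fixed polynomial in the quantities $s^{-|\lambda|-2}\partial^\lambda\gamma$. The same polynomial serves for $x^0$, for which $w=0$. These quantities are bounded in $C^2$ for $x^0$. By (4.3), they change by $O(s^{-1/2})$ in $C^2$ on passing to $x$. This proves (a).

(b) Every defect measure of $x^0$ is rotation invariant, so it is the Haar measure of $\Sigma\cong SO(3)$. Hence $|Ux^0|^2\to\mathcal F(|u|^2)$ weakly. Now apply (a) and the Arzelà–Ascoli theorem.

(c) Since $Bx=-wx$, the bounds (4.2) and (4.3) give, uniformly on $S^2$,
$$BVx=[B,V]x-V(wx)=[B,V]x-wVx+O(1/s).$$
Approximate $w_\infty$ uniformly by polynomials $w'$, and apply (b) to $U+[B,V]-w'V$. ∎

### 4.3. Averages over great circles

Let $w^{\rm av}(\nu)$ be the mean of $w_\infty$ over the great circle $\nu^\perp$. Define
$$\Phi=\frac1{2\pi}\int_0^{2\pi}(t-\pi)\,w_\infty\circ\varphi_t\,dt\in C^1(\Sigma).\tag{4.5}$$
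Then $X\Phi=w_\infty-w^{\rm av}$ and $\Phi(p,-\nu)=-\Phi(p,\nu)$.

**Lemma 4.3.** *The function $w^{\rm av}$ is a constant integer.*

*Proof.* For real $t$ we have $\operatorname{dist}(t,\operatorname{spec}B)\to\operatorname{dist}(t,\mathbb Z)$. Applying Lemma 4.2(c) to $(B-t)Vx$ gives
$$\|(A-t)v\|\ge\operatorname{dist}(t,\mathbb Z)\,\|v\|$$
for polynomial $v$. By density this holds for all $v\in C^1(\Sigma)$.

For $v=f(\nu)e^{-i\Phi}$ we have $Av=-w^{\rm av}v$. Let $f$ concentrate at a point $\nu_0$, and take $t=-w^{\rm av}(\nu_0)$. This gives $w^{\rm av}(\nu_0)\in\mathbb Z$. Since $w^{\rm av}$ is continuous, it is constant. ∎

Replacing $s$ by $s+w^{\rm av}$ replaces $w_\infty$ by $w_\infty-w^{\rm av}$ and preserves all the preceding estimates. So **from now on $w^{\rm av}=0$**, and $X\Phi=w_\infty$. This lets us approximately conjugate $w$ away.

**Lemma 4.4.** *Let $\eta>0$, and let $t_s\to t$ in $[0,1]$. There is a real admissible operator $U$, whose symbol satisfies $|u-e^{-it\Phi}|\le\frac14$, such that for large $s$ the operator $E=BU-U(B+t_sw)$ satisfies*
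$$\|\chi E\|_{\rm op}\le\eta,\qquad\|\chi U\|_{\rm op}\le2,\qquad\|U\chi f\|\ge\tfrac12\|\chi f\|\ \text{ for all }f.$$

*Proof.* We have $(iX-tw_\infty)e^{-it\Phi}=0$. Approximate $e^{-it\Phi}$ in $C^1$ by a polynomial $u$ with $|u-e^{-it\Phi}|\le\frac14$ and $|(iX-tw_\infty)u|\le\eta/2$.

Since $\Phi$ is odd in $\nu$, we can arrange that $u(p,-\nu)=\overline{u(p,\nu)}$ as polynomials. Substituting $\Omega/(is)$ for $\nu$, in any fixed order, then gives a real operator $U$.

For a polynomial $w'$ close to $w_\infty$, write
$$\chi E=\chi\big([B,U]-tUw'\big)+\chi U(tw'-t_sw).$$
All three bounds now follow from (4.4) and its adjoint form. ∎

### 4.4. The second inequality in (4.1)

We claim that for large $s$, the number $-\frac12$ is not an eigenvalue of $B+tw$ for any $t\in[0,1]$. Otherwise, along a subsequence, $(B+t_sw)f=-\frac12f$ with $\|f\|=1$ and $t_s\to t$. Take $U$ from Lemma 4.4 with $\eta=\frac18$.

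Since $\|Bf\|$ is bounded, $f$ differs by $o(1)$ from its projection $f'$ onto the degrees $|\ell-s|\le\sqrt s/2$. For large $s$ we have $\chi Uf'=Uf'$. Hence $\|\chi Uf\|\ge\frac12-o(1)$. Since $|B+\frac12|\ge\frac12$, we get
$$\tfrac14-o(1)\le\|\chi(B+\tfrac12)Uf\|=\|\chi Ef\|\le\tfrac18,$$
a contradiction.

By continuity in $t$, the operator $P$ has as many eigenvalues above $-\frac12$ as $B$ does, namely $(s+1)^2$. Now $2sP=\Delta+\rho$, and the Dirichlet integral is conformally invariant. So $\langle Pf,f\rangle\ge0$ on the space given by Lemma 2.2. The min–max principle yields
$$a+m+1\le(s+1)^2 .$$

It remains to prove $m\ge s$. We do this by bounding from below the rank of the kernel $x(p)\cdot x(q)$.

### 4.5. Recovering a symmetric kernel from its diagonal

For a function $G(p,q)$ on $S^2\times S^2$, let $G_{kk'}$ be its component in $H_{s+k}\otimes H_{s+k'}$, and let $\mathcal DG(p)=G(p,p)$. Subscripts $1,2$ on the operators $B,P,U,V,E,\chi$ indicate the variable on which they act. Put
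$$\langle k\rangle=1+|k|,\qquad\kappa=1+|k|+|k'|,\qquad\omega=\kappa^{1/4}(1+\kappa/s).$$
For a function $h$ on $S^2$ with components $h_J\in H_J$, put
$$\|h\|_\sharp^2=\sum_{J\le2s}\frac{J+1}s\|h_J\|^2 .$$
Note that $\|h\|_\sharp\le2\|h\|$ and $\|h\|_\sharp\le Cs^{-1/2}\|h\|_{C^1}$.

Under simultaneous rotations, $H_\ell\otimes H_{\ell'}$ has one irreducible summand of each spin $J$ with $|\ell-\ell'|\le J\le\ell+\ell'$. The symmetric part of $H_s\otimes H_s$ consists of the even spins.

By Schur's lemma, $\mathcal D$ maps the spin $J$ summand into $H_J$, multiplying norms by a constant $c^J_{\ell\ell'}$. By the addition theorem, $(c^J_{\ell\ell'})^2$ is $(2\ell+1)(2\ell'+1)$ times the mean over $[-1,1]$ of the product of the Legendre polynomials of degrees $\ell,\ell',J$. It vanishes unless $\sigma=(\ell+\ell'+J)/2$ is an integer. In that case Adams' formula [Ad] gives
$$(c^J_{\ell\ell'})^2=\frac{(2\ell+1)(2\ell'+1)}{2\sigma+1}\,\frac{b_{\sigma-\ell}\,b_{\sigma-\ell'}\,b_{\sigma-J}}{b_\sigma},\qquad b_j=4^{-j}\binom{2j}j\asymp(j+1)^{-1/2}.$$
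In particular,
$$(c^J_{ss})^2\ge\frac{s}{C(J+1)}\qquad\text{for even }J\le2s.\tag{4.6}$$

**Lemma 4.5.** *There is an absolute constant $C_0$ such that every smooth symmetric $G$ satisfies*
$$\|G\|\le C_0\Big(\|\mathcal DG\|_\sharp+\|\chi_1\chi_2B_1G\|+\|\chi_1\chi_2B_1B_2G\|+\sum_{\kappa>\sqrt s}\omega\|G_{kk'}\|\Big).$$

*Proof.* We first show that for even $J\le2s$, $\ell=s+k$ and $\ell'=s+k'$,
$$c^J_{\ell\ell'}\le C\omega\,c^J_{ss}.\tag{4.7}$$
We may assume that the left side is nonzero. Put $(\alpha_1,\alpha_2,\alpha_3)=(\sigma-\ell+1,\ \sigma-\ell'+1,\ \sigma-J+1)$. These are positive integers, and
$$(c^J_{\ell\ell'})^2\asymp\frac{(\ell+1)(\ell'+1)}{\sqrt{(\sigma+1)\alpha_1\alpha_2\alpha_3}}.$$
Their values for $k=k'=0$ are $\alpha^0=(\frac J2+1,\ \frac J2+1,\ s-\frac J2+1)$, and $|\alpha_i-\alpha_i^0|\le\kappa$.

Suppose $\kappa\le s/4$, so that $\ell,\ell',\sigma\asymp s$. Since $\alpha_1+\alpha_2=J+2$, one index $i\in\{1,2\}$ has $\alpha_i\ge\alpha_i^0$. One of the two remaining indices has $\alpha_i^0\ge s/2$, and hence $\alpha_i\ge\alpha_i^0/2$. The last index has $\alpha_i\ge\alpha_i^0/(2\kappa)$. This gives (4.7).

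Suppose $\kappa>s/4$. The pairwise sums of the $\alpha_i$ are $\ell+2$, $\ell'+2$ and $J+2$. Therefore
$$(J+1)(c^J_{\ell\ell'})^2\le C\,\frac{(\alpha_1+\alpha_2)(\alpha_1+\alpha_3)(\alpha_2+\alpha_3)}{\sqrt{(\alpha_1+\alpha_2+\alpha_3)\alpha_1\alpha_2\alpha_3}}\le C\max_i\alpha_i^{3/2}\le C\kappa^{3/2}.$$
Together with (4.6), this gives (4.7) again.

Let $\mathcal M$ act on $H_J$ as $1/c^J_{ss}$ for even $J\le2s$, and as zero otherwise. Since $G_{00}$ is symmetric, $\|G_{00}\|=\|\mathcal M\mathcal DG_{00}\|$. Write $G_{00}=G-\sum_{\kappa>1}G_{kk'}$. Then (4.6) and (4.7) give
$$\|G\|\le\|G_{00}\|+\sum_{\kappa>1}\|G_{kk'}\|\le C\|\mathcal DG\|_\sharp+C\sum_{\kappa>1}\omega\|G_{kk'}\| .$$

For $\kappa\le\sqrt s$ we have $\omega\le2\langle k\rangle^{1/4}\langle k'\rangle^{1/4}$. Since $\sum\langle k\rangle^{-3/2}<\infty$, the Cauchy–Schwarz inequality gives
$$\sum_{1<\kappa\le\sqrt s}\omega\|G_{kk'}\|\le C\Big(\sum_{1<\kappa\le\sqrt s}\langle k\rangle^2\langle k'\rangle^2\|G_{kk'}\|^2\Big)^{1/2}.$$
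By the symmetry of $G$ and the bound $|B|\ge|k|/2$ on $H_{s+k}$, this is at most $C(\|\chi_1\chi_2B_1G\|+\|\chi_1\chi_2B_1B_2G\|)$. ∎

### 4.6. Regularity under simultaneous rotations

Fix $\eta>0$ with $C_0(2\eta+\eta^2)\le\frac18$. For the rest of the proof, let $U$ be the operator from Lemma 4.4 with $t_s=1$. Let $r$ be its degree and $u$ its symbol. Thus $BU=E+UP$.

Put $R(p,q)=x(p)\cdot x(q)$. Let $Y_j$ be the sum of the fields $\Omega_j$ acting in $p$ and in $q$, and let $\mathcal C=-\sum Y_j^2$. The operator $\mathcal C$ acts on spin $J$ as $J(J+1)$.

**Lemma 4.6.** $\|R\|+\sum_j\|Y_jR\|+\|\mathcal CR\|=O(s^{-1/2})$.

*Proof.* Let $F$ be $R$ or $\mathcal CR$, and put $G=U_1U_2F$. Both $F$ and $G$ are symmetric. Set $\mathcal N=\|P_1F\|+\|P_1P_2F\|$.

*Step 1: degrees far from $s$.* We claim that
$$\mathcal E:=\sum_{\kappa\ge\sqrt s/2}\kappa^{1/4}(1+\kappa/s)^{2r+1}\|F_{kk'}\|\le o(1)\big(\|F\|+\mathcal N\big)+O(1/s).\tag{4.8}$$
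Since $B=P-w$ and $w$ is bounded,
$$\sum\langle k\rangle^2\langle k'\rangle^2\|F_{kk'}\|^2\le C(\|F\|+\mathcal N)^2.$$
Let $\delta=1/(16r+8)$. For $\kappa\le s^{1+\delta}$, the weight in (4.8) is at most $C\kappa^{3/8}$. By Cauchy–Schwarz, these terms contribute at most
$$C\Big(\sum_{\kappa\ge\sqrt s/2}\langle k\rangle^{-5/4}\langle k'\rangle^{-5/4}\Big)^{1/2}(\|F\|+\mathcal N)=o(1)(\|F\|+\mathcal N).$$
For $\kappa>s^{1+\delta}$, (4.3) gives $\|F_{kk'}\|\le C_js^2(s/\kappa)^j$ for every $j$. These terms contribute $O(1/s)$. This proves (4.8).

*Step 2: an estimate for $F$.* The operator $U$ changes degrees by at most $r$. Therefore each of
$$\|F-\chi_1\chi_2F\|,\qquad\|U_1U_2(F-\chi_1\chi_2F)\|,\qquad\sum_{\kappa>\sqrt s}\omega\|G_{kk'}\|$$
is at most $C\mathcal E$. In particular, Lemma 4.4 gives $\|G\|\ge\frac14\|F\|-C\mathcal E$.

Next,
$$B_1G=(E_1+U_1P_1)U_2F,\qquad B_1B_2G=(E_1+U_1P_1)(E_2+U_2P_2)F.$$
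So Lemma 4.4 also gives
$$\|\chi_1\chi_2B_1G\|+\|\chi_1\chi_2B_1B_2G\|\le(2\eta+\eta^2)\|F\|+C\mathcal N.$$
Insert these bounds and (4.8) in Lemma 4.5. By the choice of $\eta$, the terms containing $\|F\|$ can be absorbed on the left, and we obtain
$$\|F\|\le C\big(\|\mathcal DG\|_\sharp+\mathcal N+1/s\big).\tag{4.9}$$

*Step 3: the case $F=R$.* Here $\mathcal N=0$, and $\mathcal DG=|Ux|^2$ is bounded in $C^2$. So (4.9) gives $\|R\|=O(s^{-1/2})$.

*Step 4: the case $F=\mathcal CR$.* The fields $Y_j$ commute with $B_1$ and $B_2$. Differentiating $P_1R=P_2R=0$ therefore gives
$$P_1F=\Delta w(p)\,R+2\sum_j\Omega_jw(p)\,Y_jR,\qquad P_1P_2F=-2\sum_j\Omega_jw(p)\,\Omega_jw(q)\,R .$$
Also $\sum\|Y_jR\|^2\le\|R\|\|F\|$. By (4.2) and Step 3,
$$\mathcal N\le Cs^{-1/2}+Cs^{-1/4}\|F\|^{1/2}.$$

The kernel $R^0=x^0(p)\cdot x^0(q)$ is rotation invariant. Hence $\mathcal DG=\mathcal DU_1U_2\,\mathcal C(R-R^0)$. For admissible $V,V'$ we have
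$$\mathcal DV_1V'_2Y_j=\Omega_j\mathcal DV_1V'_2-\mathcal D[\Omega_j,V]_1V'_2-\mathcal DV_1[\Omega_j,V']_2 .$$
Applying this twice expresses $\mathcal DG$ through derivatives of order at most two of functions of the form $Vx\cdot V'x-Vx^0\cdot V'x^0$. By Lemma 4.2(a), $\|\mathcal DG\|_\sharp=O(s^{-1/2})$.

Now (4.9) reads $\|F\|\le Cs^{-1/2}+Cs^{-1/4}\|F\|^{1/2}$. Thus $\|F\|=O(s^{-1/2})$, and the lemma follows. ∎

### 4.7. The first inequality in (4.1)

Put $y=\Pi Ux$. Let $Q$ be the operator on $H_s$ with the real symmetric kernel $(2s+1)\,y(p)\cdot y(q)$. Its rank is at most $2m+1$. We show that $Q$ is positive definite for large $s$. Since $\dim H_s=2s+1$, this gives $m\ge s$.

We identify operators on $H_s$ with their kernels, so that $\|\cdot\|$ is the Hilbert–Schmidt norm. A superscript $J$ denotes the spin $J$ component.

*Large spins.* Let $M_i$ be an orthonormal basis of the spin $J$ operators. By Schur's lemma and a trace computation, $\sum M_i^*M_i=\frac{2J+1}{2s+1}I$. Hence every spin $J$ operator $M$ satisfies
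$$\|M\|_{\rm op}\le\sqrt{\tfrac{2J+1}{2s+1}}\;\|M\|.\tag{4.10}$$

We have $Q=(2s+1)(U_1U_2R)_{00}$. Commute the $Y_j$ through $U_1U_2$, and use the boundedness of $\Pi V$ for admissible $V$. Lemma 4.6 then gives $\|\mathcal CQ\|\le C\sqrt s$. By (4.10) and Cauchy–Schwarz,
$$\Big\|\sum_{J>J_0}Q^J\Big\|_{\rm op}\le C\Big(\sum_{J>J_0}\frac{2J+1}{J^2(J+1)^2}\Big)^{1/2}\le\frac C{J_0},\tag{4.11}$$
with $C$ independent of $s$ and $J_0$.

*The diagonal of $Q$.* Let $\theta(\nu)$ be the mean of $ue^{i\Phi}$ over the geodesic orbit with pole $\nu$, and put $f=|\theta|^2$. Then $|\theta-1|\le\frac14$ and $\theta(-\nu)=\overline{\theta(\nu)}$. So $f$ is an even $C^1$ function on $S^2$ with $f\ge\frac9{16}$. We claim that
$$|y|^2\to\mathcal Ff\quad\text{in }L^1.\tag{4.12}$$

The function $ue^{i\Phi}-\theta$ has mean zero on every orbit. Integrating along orbits as in (4.5), we can therefore write
$$u=u_0+Av,\qquad u_0=\theta e^{-i\Phi},\qquad Au_0=0,\qquad v\in C^1(\Sigma).$$
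Given $\varepsilon>0$, choose admissible operators $U'$ and $V$ whose symbols are sufficiently $C^1$-close to $u_0$ and $v$. By Lemma 4.2(c), for large $s$,
$$\|Ux-U'x-BVx\|\le\varepsilon,\qquad\|BU'x\|\le\varepsilon .$$
Since $\Pi B=0$ and $\|(1-\Pi)h\|\le2\|Bh\|$ for all $h$, it follows that $\|y-U'x\|\le3\varepsilon$. Apply Lemma 4.2(b) to $U'$ and let $\varepsilon\to0$. This proves (4.12).

*Small spins.* For an oriented orthonormal basis $(\nu',\nu'',\nu)$ of $\mathbb R^3$, let $e_\nu\in H_s$ be the function $((\nu'+i\nu'')\cdot p)^s$, normalized in $L^2$. For a real continuous function $h$ on $S^2$, let $\mathcal T_h$ be the Toeplitz operator on $H_s$ with kernel
$$(2s+1)\int h(\nu)\,e_\nu(p)\overline{e_\nu(q)}\,d\nu .$$
The map $h\mapsto\mathcal T_h$ is equivariant, so it preserves spin. Schur's lemma gives $\mathcal T_1=I$, and hence $\mathcal T_h\ge(\min h)I$.

The density $|e_\nu(p)|^2$ is a constant multiple of $(1-(\nu\cdot p)^2)^s$, which concentrates on $\nu\perp p$. Therefore $\mathcal D\mathcal T_f/(2s+1)\to\mathcal Ff$ uniformly.

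For odd $J$, both $Q^J$ and $\mathcal T_f^J$ vanish. For fixed even $J$, (4.12) and (4.6) give
$$\|Q^J-\mathcal T_f^J\|=\frac{\|(\mathcal DQ-\mathcal D\mathcal T_f)_J\|}{c^J_{ss}}=o(\sqrt s).$$
By (4.10), $\|Q^J-\mathcal T_f^J\|_{\rm op}\to0$.

*Conclusion.* The spherical harmonic expansion of a $C^1$ function on $S^2$ converges uniformly [Gr]. Fix $J_0$ so large that $h=\sum_{J\le J_0}f_J\ge\frac12$ and the right side of (4.11) is at most $\frac14$. Then
$$\|Q-\mathcal T_h\|_{\rm op}\le\tfrac14+o(1),\qquad\mathcal T_h\ge\tfrac12I.$$
So $Q$ is positive definite for large $s$, and $m\ge s$.

Both inequalities in (4.1) are now proved. With (1.1) they give
$$(m+1)^2\le a+m+1\le(s+1)^2\le(m+1)^2 .$$
Hence $a=m(m+1)$. This proves Proposition 4.1 and Theorem A. ∎
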